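# Lee–Yang phenomena for edge-coloured graphs with arbitrary vertex weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic distribution of the zeros of the polynomials that count edge-coloured graphs with parameter-dependent vertex weights. Wiesmann showed that these zeros accumulate along anti-Stokes curves, for regular graphs and under four non-degeneracy assumptions and a dominance condition. We remove regularity and all four assumptions, and we prove equidistribution with an explicit density. Without the dominance condition, equidistribution persists along a density-one subset of suitable residue classes, and in general not along the full classes.

## 1 Introduction

Fix $d\ge1$ edge colours and a polynomial
$$V(\boldsymbol x,\lambda)=\sum_{|\boldsymbol w|\ge3}\Lambda_{\boldsymbol w}(\lambda)\frac{\boldsymbol x^{\boldsymbol w}}{\boldsymbol w!}\in\mathbb C[\lambda][x_1,\dots,x_d].$$
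We are concerned with the zeros of
$$A_n(\lambda)=A^V_n(\lambda)=\sum_{G\in\mathcal G_{-n}}\frac1{|\operatorname{Aut}(G)|}\prod_{v\in V_G}\Lambda_{\deg(v)}(\lambda).\tag{1}$$
The sum runs over isomorphism classes of edge-coloured multigraphs of Euler characteristic $-n$. Automorphisms act on half-edges, and $\deg(v)\in\mathbb Z_{\ge0}^d$ lists the number of half-edges of each colour at $v$. As vertices have degree at least three, the sum is finite.

Wiesmann [Wie26, Theorem 4.1] treats homogeneous $V$, that is, regular graphs. His assumptions (A1)–(A4) concern $V$ on the complex sphere $\mathbb S=\{x_1^2+\dots+x_d^2=1\}$. They ask for isolated critical points, a normal crossing zero divisor, non-degenerate Hessians, and a number of critical points prescribed by an Euler characteristic. He also imposes Sokal's no-degenerate-dominance condition. The conclusion is that the limit set of zeros consists of finitely many points and some pieces of the *anti-Stokes curves* $|V(\sigma,\lambda)|=|V(\sigma',\lambda)|$, with $\sigma,\sigma'$ critical. The theorem does not specify the pieces or the distribution of zeros on them.

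Our main result, Theorem 4.1, applies to every $V$. Put
$$g(\boldsymbol x,\lambda)=\tfrac12(x_1^2+\dots+x_d^2)-V(\boldsymbol x,\lambda).$$

**Main Theorem (informal).** *Let $V$ be arbitrary, and let $n$ run through a residue class to a suitable modulus in which $A_n$ is not eventually zero.*

1. *The growth rate of $A_n(\lambda)/n!$ is locally the largest modulus of finitely many algebraic functions $\beta$. Their reciprocals are critical values of $g$, possibly at infinity.*
2. *Along a subset of density one, the zero-counting measures divided by $n$ converge. The limit has density $\frac1{2\pi}|\mathrm d\arg(\beta/\beta')|$ on the arcs where the dominant function changes from $\beta$ to $\beta'$, and otherwise consists of finitely many atoms.*
3. *Under the dominance condition alone, convergence holds along the whole class, and the limit set of zeros consists of these arcs and finitely many points.*

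The residue classes, the exceptional set of density zero and the dominance condition are each necessary (Example 4.6). So are critical values at infinity, even for regular graphs (Remark 5.2).

Accumulation of partition function zeros on curves goes back to Lee and Yang [LY52]; see [BBCKK04] for a general theory for lattice models. For finite sums of exponentials it is described by the Beraha–Kahane–Weiss theorem [BKW78] and its extensions [Sok04, BO20]. Recurrences with convergent coefficients are studied in [BFS09]. Asymptotics of (1) for regular graphs with non-degenerate critical points appear in [BMW24, BMW26], and the Ising case with real parameters in [BRW26].

The key step is to replace the Lefschetz thimble decomposition of [Wie26] by the Borel transform of the sequence $A_n$. This function is a period of the level sets of $g$. It therefore has regular singularities with rational exponents, however degenerate $g$ may be. Only the singularities on its circle of convergence matter. These lie in different directions from the origin, so no Stokes phenomenon occurs among them.

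The tools are classical. The relation between Borel transforms and vanishing cycles is due to Malgrange and Pham [Mal74, Pha83]. Growth rates of individual sequences were obtained from such continuation arguments in [DvdK98, Gar11]. We use singularity analysis as in [FO90], and the potential theory follows the approach of [Sok04]. Our contribution is the control in $\lambda$, including near the exceptional parameters and at infinity, and its consequences for zeros.

**Outline of the article.** Section 2 expresses the Borel transform as a period. Section 3 derives an expansion of $A_n$ that is locally uniform in $\lambda$. In Section 4 we prove the main theorem and show that it is sharp. Section 5 determines the Fisher zeros of the Ising model on 4-regular graphs, together with those of a degenerate family containing it.

## 2 Edge-coloured graphs and periods

Let $\mathbb E$ denote expectation for independent standard Gaussians $x_1,\dots,x_d$, and $\langle\cdot\rangle$ the average over the real sphere $S^{d-1}$. Write $f_{[j]}$ for the part of $f$ of degree $j$ in $\boldsymbol x$. A graph in $\mathcal G_{-n}$ with $m$ vertices has $n+m$ edges, so the generating function of [Wie26, Proposition 2.3] gives
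$$A_n=\sum_{m=0}^{2n}\frac1{m!}\,\mathbb E\big[(V^m)_{[2n+2m]}\big].\tag{2}$$
With the rising factorial $(s)_n=\Gamma(s+n)/\Gamma(s)$, set
$$a_n(\lambda)=\frac{A_n(\lambda)}{(d/2)_n},\qquad B(t,\lambda)=\sum_{n\ge0}a_n(\lambda)t^n .$$

**Proposition 2.1.** *The series $B$ converges near $\{0\}\times\mathbb C$. For small $t\ne0$ there is a continuous family of cycles $\delta(t,\lambda)\subset\{g(\cdot,\lambda)=t\}$ with*
$$\int_{\delta(t,\lambda)}\frac{\mathrm d\boldsymbol x}{\mathrm dg}=\operatorname{vol}(S^{d-1})\,(2t)^{d/2-1}B(t,\lambda),$$
*where $\mathrm d\boldsymbol x/\mathrm dg$ is the Gelfand–Leray form.*

*Proof.* For $\theta\in S^{d-1}$ write $g(\varrho\theta,\lambda)=\frac12\varrho^2h$. Then $h=1-2\varrho^{-2}V(\varrho\theta,\lambda)$ is a polynomial, equal to $1$ at $\varrho=0$. For $f$ homogeneous of degree $2j$ we have $\mathbb Ef=2^j(d/2)_j\langle f\rangle$. The binomial series and (2) therefore give
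$$2^n\big\langle[\varrho^{2n}]h^{-n-d/2}\big\rangle=\sum_m\frac{2^{n+m}(n+d/2)_m}{m!}\big\langle(V^m)_{[2n+2m]}\big\rangle=a_n.\tag{3}$$

The equation $\varrho\sqrt h=v$ has a solution $\varrho(v,\theta,\lambda)$ holomorphic near $v=0$, uniformly in $\theta$ and locally uniformly in $\lambda$. Take $v=\sqrt{2t}$ and let $\delta$ be the cycle $\theta\mapsto\varrho\,\theta$. The form $\mathrm d\boldsymbol x$ pulls back to $\varrho^{d-1}\partial_t\varrho\;\mathrm dt\wedge\mathrm d\theta$. Hence the integral equals $\operatorname{vol}(S^{d-1})\,\partial_t\langle\varrho^d/d\rangle$. By Lagrange inversion,
$$\frac{\varrho^d}{d}=\sum_{j\ge0}\frac{v^{j+d}}{j+d}\,[\varrho^j]h^{-(j+d)/2}.$$
The terms with odd $j$ are odd in $\theta$ and average to zero. Applying $\partial_t=v^{-1}\partial_v$ and using (3) proves both claims. ∎

**Definition 2.2.** Let $C\subset\mathbb C^2$ be an algebraic curve and $U=\mathbb C^2\setminus C$. A holomorphic germ $F$ at a point of $U$ is *admissible* for $C$ if the following hold.

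- **(N1)** $F$ continues along every path in $U$, and its branches at a point span a finite-dimensional space.
- **(N2)** Let $\psi$ be a holomorphic map from a punctured disc $0<|w|<\epsilon$ to $U$ whose components are algebraic functions. Then the pull-back of each branch of $F$ is a finite sum
$$\sum w^{\gamma}(\log w)^m\phi_{\gamma,m}(w),\qquad\gamma\in\mathbb Q,\ m\in\mathbb Z_{\ge0},\tag{4}$$
with $\phi_{\gamma,m}$ holomorphic at $0$.

We quote the following form of the regularity and monodromy theorems.

**Theorem 2.3.** *For any polynomial $g(\boldsymbol x,\lambda)$ that is non-constant in $\boldsymbol x$, there is a curve $C$ such that $(\boldsymbol x,\lambda)\mapsto(g,\lambda)$ is smooth and topologically locally trivial over $U$. The integral of $\mathrm d\boldsymbol x/\mathrm dg$ over any continuous family of cycles in the fibres is admissible for $C$.*

Local triviality is [Ver76, Corollaire 5.1], and it gives (N1). Property (N2) says that the Gauss–Manin connection of the family, pulled back to an algebraic curve, has regular singularities and quasi-unipotent local monodromy. See [Kat70, §14] and [Del70, Théorème II.7.9 and Chapter III]. Neither properness nor any condition on the singular fibres is required.

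We enlarge $C$ to contain $\{t=0\}$. Then $B$ is admissible for $C$ by Proposition 2.1.

The following observation will be used three times.

**(P)** Let $f=\sum_{j\in\mathbb Z}f_j(y)w^j$ be holomorphic on $Y\times\{0<|w|<\epsilon\}$, with $Y\subset\mathbb C$ a domain. If $f(y,\cdot)$ is meromorphic at $0$ for uncountably many $y$, then $w^Lf$ is holomorphic along $w=0$ for some $L$.

Indeed, the coefficients $f_j\not\equiv0$ have only countably many zeros altogether, so one of the given points $y$ avoids all of them.

**Lemma 2.4.** *Let $F$ be admissible, and let $\psi(z,w)$ be a holomorphic map with algebraic components from a product of two punctured discs to $U$. Then the pull-back of each branch of $F$ is a finite sum of terms*
$$z^\alpha w^\gamma(\log z)^l(\log w)^mf(z,w),\qquad\alpha,\gamma\in\mathbb Q,$$
*with $f$ holomorphic on the bidisc. If $\psi$ extends across $w=0$ as a map to $U$, the factors $w^\gamma(\log w)^m$ can be omitted.*

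*Proof.* The two local monodromies commute on the finite-dimensional span of the pulled-back branches. Restricting an eigenfunction to a coordinate line on which it is nonzero, we see from (N2) that all eigenvalues are roots of unity.

The Jordan decomposition now gives a sum of the stated shape, with each $f$ single-valued on the product of punctured discs. Each $f$ is itself a combination of branches multiplied by powers of $z$, $w$, $\log z$ and $\log w$. By (N2) it is meromorphic on every line $z=\text{const}$ or $w=\text{const}$. By (P) it has poles of bounded order along the axes, and we absorb these into $\alpha$ and $\gamma$. In the last case there is no monodromy and no pole in $w$. ∎

## 3 Dominant singularities

Fix a residue class $\mathcal N=\{n\ge0:n\equiv r\bmod q\}$ with $0\le r<q$, and assume that $A_n\not\equiv0$ for infinitely many $n\in\mathcal N$. The case $q=1$ is allowed. The series
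$$F(t,\lambda)=\sum_{n\in\mathcal N}a_n(\lambda)t^n=\frac1q\sum_{\omega^q=1}\omega^{-r}B(\omega t,\lambda)$$
is admissible for the union of the rotated copies of $C$. Write this union as $\{tH(t,\lambda)=0\}$, with $H$ squarefree and not divisible by $t$. From now on $U$ is its complement.

Let $\Sigma\subset\mathbb C$ be the finite set where the leading coefficient, the constant coefficient or the discriminant of $H(\cdot,\lambda)$ vanishes. Locally on $\mathbb C\setminus\Sigma$, the roots $\tau_i(\lambda)$ of $H$ are holomorphic, distinct and nonzero.

Define the *free energy*
$$u=\Big(\limsup_{n\in\mathcal N}\frac1n\log|a_n|\Big)^*=\Big(\limsup_{n\in\mathcal N}\frac1n\log\frac{|A_n|}{n!}\Big)^*,$$
where the star denotes upper semicontinuous regularisation.

**Lemma 3.1.** *The function $u$ is subharmonic on $\mathbb C$ and finite on $\mathbb C\setminus\Sigma$. The number $e^{-u(\lambda_0)}$ is the supremum of all $R$ such that $F$ is holomorphic on $\{|t|<R\}\times D$ for some disc $D\ni\lambda_0$.*

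*Proof.* The functions $\frac1n\log|a_n|$ are locally uniformly bounded above, by Proposition 2.1. So $u$ is subharmonic or identically $-\infty$. The description of $e^{-u}$ follows from Hartogs' lemma and Cauchy's estimates; see [Ran95, §3.4].

Suppose $u(\lambda_0)=-\infty$ with $\lambda_0\notin\Sigma$. Then $F$ is holomorphic on some $\{|t|<R\}\times D$ with $R>|\tau_i|+1$ on $D$ for all $i$. By (N1) it extends to $\mathbb C\times D$. By (N2) with $t=1/w$, it is a polynomial in $t$ for each $\lambda\in D$. By (P) the degrees are bounded, contrary to our assumption on $\mathcal N$. ∎

**Proposition 3.2.** *Every $\lambda_0\notin\Sigma$ has a disc neighbourhood $D$ on which*
$$a_n(\lambda)=\sum_{j\in J}c_{j,n}(\lambda)\,n^{\alpha_j}(\log n)^{l_j}\,\beta_j(\lambda)^n\quad(n\in\mathcal N,\ n\ge2),\qquad u=\max_{j\in J}\log|\beta_j|.\tag{5}$$
*Here $J$ is finite and non-empty, $\alpha_j\in\mathbb Q$ and $l_j\in\mathbb Z_{\ge0}$. The $1/\beta_j$ are roots of $H$, the $\beta_j^q$ are pairwise distinct, and $|\beta_j(\lambda_0)|=e^{u(\lambda_0)}$. The $c_{j,n}$ are holomorphic and converge uniformly to functions $c_j\not\equiv0$.*

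*The data $(\beta_j,\alpha_j,l_j,c_j)$ at another point $\lambda\in D$ are obtained by keeping the indices with $|\beta_j(\lambda)|=e^{u(\lambda)}$.*

We call the germs $\beta_j$, taken up to $q$-th roots of unity, the *dominant phases* at $\lambda_0$. The $c_j$ are their *amplitudes*.

*Proof.* Let $R=e^{-u(\lambda_0)}$ and $I=\{i:|\tau_i(\lambda_0)|=R\}$. Choose a small $\eta>0$, and then $D$ so small that the following hold on $D$:

- $F$ is holomorphic for $|t|<(1-\eta)R$;
- the $\tau_i$ with $i\in I$ are the only roots in the annulus $\big||t|-R\big|\le4\eta R$;
- these roots satisfy $(1+\eta)^{-1/4}<|\tau_i|/R<(1+\eta)^{1/4}$, and the discs $|1-t/\tau_i|\le3\eta$ lie in disjoint sectors.

By (N1), continuation along rays extends $F$ to the disc $|t|<(1+4\eta)R$ slit along $\tau_i(\lambda)[1,\infty)$ for $i\in I$. The extension is holomorphic in $(t,\lambda)$. In the variable $\xi=1-t/\tau_i(\lambda)$, Lemma 2.4 gives a convergent expansion
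$$F=\sum_{\alpha,l}b_{\alpha,l}(\lambda)\,\xi^\alpha(\log\xi)^l,\qquad0<|\xi|<3\eta.\tag{6}$$
The $b_{\alpha,l}$ are holomorphic on $D$, the exponents $\alpha$ lie in finitely many sets $\alpha_0+\mathbb Z_{\ge0}$ with $\alpha_0\in\mathbb Q$, and $l$ is bounded.

Call a term *singular* unless $l=0$ and $\alpha\in\mathbb Z_{\ge0}$. Call $i$ *active* if some singular term has a coefficient that is not identically zero. If $i$ is not active, $F$ is holomorphic across the $i$-th slit. So by Lemma 3.1 some index is active. If $i$ is active, $F$ does not extend to a neighbourhood of any point $(\tau_i(\lambda),\lambda)$ with $\lambda\in D$. Lemma 3.1 then gives $e^{-u}=\min_{i\text{ active}}|\tau_i|$ on $D$. The active indices at another point of $D$ are those attaining this minimum, and they keep the same expansions (6).

We now apply Cauchy's formula on the circle $|t|=(1+2\eta)R$, indented around the active slits. After shrinking $D$,
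$$a_n=\sum_{i\text{ active}}\frac{\tau_i^{-n}}{2\pi\mathrm i}\int_{\mathcal C}F\big(\tau_i(1-\xi),\lambda\big)\frac{\mathrm d\xi}{(1-\xi)^{n+1}}+O\big(R^{-n}(1+\eta)^{-3n/4}\big)\tag{7}$$
uniformly on $D$. The loop $\mathcal C$ runs from $-\eta$ once counterclockwise around $0$ and back. The remainder is holomorphic in $\lambda$ and exponentially smaller than every $|\tau_i|^{-n}$, so it can be absorbed into any one summand.

Fix an active $i$. Among the singular terms occurring in (6), take the least $\alpha$ and then the largest $l$. Non-singular terms contribute nothing to the loop integral. Substituting $\xi=s/n$ and using Hankel's formula, as in [FO90], we get
$$\frac1{2\pi\mathrm i}\int_{\mathcal C}\frac{\xi^\alpha(\log\xi)^l\,\mathrm d\xi}{(1-\xi)^{n+1}}\sim\partial_\alpha^l\,\frac{n^{-\alpha-1}}{\Gamma(-\alpha)}\sim\kappa\,n^{-\alpha-1}(\log n)^{l'},\qquad\kappa\ne0.$$
Here $l'=l-1$ if $\alpha\in\mathbb Z_{\ge0}$, and $l'=l$ otherwise. Singular terms with the same $\alpha$ and smaller $l$ are smaller by a factor $O(1/\log n)$.

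The terms with larger exponent sum to $O(|\xi|^{\alpha+\epsilon})$ for some $\epsilon>0$, uniformly on $D$. Let $\mathcal C$ consist of the circle $|\xi|=1/n$ and the two banks of the slit. Then these terms contribute $O(n^{-\alpha-1-\epsilon})$. So the $i$-th summand in (7) is
$$\tau_i^{-n}n^{-\alpha-1}(\log n)^{l'}\big(\kappa\,b_{\alpha,l}(\lambda)+o(1)\big),$$
uniformly on $D$.

Finally, $F(\omega t,\lambda)=\omega^rF(t,\lambda)$ when $\omega^q=1$. The active roots therefore fall into orbits of size $q$, and for $n\in\mathcal N$ the summands in one orbit are equal. Choosing one $\beta_j=1/\tau_i$ from each orbit gives (5). ∎

Next we identify the phases. Following [KOS00], let $K(\lambda)$ be the set of *generalised critical values* of $g(\cdot,\lambda)$. These are the limits of $g(\boldsymbol x_\nu,\lambda)$ along sequences in $\mathbb C^d$ with $(1+\|\boldsymbol x_\nu\|)\,\|\nabla g(\boldsymbol x_\nu,\lambda)\|\to0$. Bounded sequences give the ordinary critical values.

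**Lemma 3.3.** *The representatives $\beta_j$ can be chosen so that $t=1/\beta_j(\lambda)$ is a branch of $C$, and $1/\beta_j(\lambda)\in K(\lambda)$ for all $\lambda\in D$ outside a discrete set.*

*Proof.* The function $F$ is a linear combination of the $B(\omega t,\lambda)$. So for some $\tau$ in the orbit, a branch of $B$ has a singular term along $t=\tau(\lambda)$, with coefficient $b\not\equiv0$. In particular this curve lies in $C$. If $b(\lambda)\ne0$, then some period of $\mathrm d\boldsymbol x/\mathrm dg$, at this fixed $\lambda$, is not holomorphic at $t=\tau(\lambda)$.

Suppose $\tau(\lambda)\notin K(\lambda)$. Then $(1+\|\boldsymbol x\|)\|\nabla g\|$ is bounded below on the preimage of a small disc around $\tau(\lambda)$. On that preimage the vector field $\overline{\nabla g}/\|\nabla g\|^2$ lifts $\partial_t$ and grows at most linearly. The flows of its constant multiples extend any cycle to a continuous family over the whole disc. All periods are then holomorphic on the disc, a contradiction. ∎

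We always choose the representatives in this way. The last assertion of Proposition 3.2 has the following consequence.

**(Q)** Along a connected subset of $\mathbb C\setminus\Sigma$ on which the signs of all $|\tau_i|-|\tau_j|$ are constant, the dominant phases and their amplitudes are analytic continuations of one another, and the exponents are constant.

It remains to study the points $p\in\Sigma\cup\{\infty\}$. Near $p$ we write $\lambda(w)=p+w^e$, or $\lambda(w)=w^{-e}$ if $p=\infty$. We choose the integer $e\ge2$ so that all $\tau_i$ are meromorphic in $w$.

**Lemma 3.4.** *The set $\mathcal Z$ of points $\lambda\notin\Sigma$ at which the amplitude of some dominant phase vanishes is finite.*

*Proof.* By Proposition 3.2, $\mathcal Z$ has no accumulation point in $\mathbb C\setminus\Sigma$. Let $p\in\Sigma\cup\{\infty\}$. For large $N$ and small $\epsilon$, the map
$$(z,w)\mapsto\big(\tau_i(w)(1-zw^N),\,\lambda(w)\big)$$
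sends $\{0<|z|<1\}\times\{0<|w|<\epsilon\}$ into $U$. Apply Lemma 2.4 and substitute $z=\xi w^{-N}$. It follows that every coefficient $b_{\alpha,l}$ in (6) continues, as a function of $w$, to a finite sum of the form (4).

Slit the $w$-disc along a radius. Since $e\ge2$, it still covers a punctured neighbourhood of $p$. Partition it into finitely many connected semialgebraic sets on which the signs of all $|\tau_i|-|\tau_j|$ are constant [BCR98, Chapter 2]. By (Q), on each of these sets every dominant amplitude is the restriction of one nonzero function of the form (4) on the slit disc.

The exponents in (4) are real and $\arg w$ is bounded. Such a function is therefore asymptotic to $\kappa w^\gamma(\log w)^m$ as $w\to0$, with $\kappa\ne0$, and it has no zeros near $0$. Only finitely many functions occur, so $\mathcal Z$ does not accumulate at $p$. ∎

Let $\mu=\frac1{2\pi}\Delta u$ be the Riesz measure of $u$. Since $u$ is continuous off $\Sigma$, all atoms of $\mu$ lie in $\Sigma$.

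**Lemma 3.5.** *The masses $\mu(\mathbb C)$ and $\mu(\{p\})$, $p\in\Sigma$, are finite and rational. For $n\in\mathcal N$,*
$$\deg A_n\le\mu(\mathbb C)\,n+O(1),\qquad\operatorname{ord}_pA_n\ge\mu(\{p\})\,n-O(1).$$

*Proof.* Let $p\in\Sigma\cup\{\infty\}$. On a small punctured $w$-disc, $e^{-u}$ is continuous and equals one of the $|\tau_i|$ at each point. Roots of different order in $w$ have different moduli there. By connectedness, $e^{-u}\asymp|w|^M$ for a single integer $M$. Jensen's formula gives $\mu(\{p\})=-M/e$ if $p$ is finite, and $\mu(\mathbb C)=M/e$ if $p=\infty$.

By Lemma 3.1, $F(sw^M,\lambda(w))$ is holomorphic for $|s|<\epsilon$ and $0<|w|<\epsilon$, if $\epsilon$ is small. For all but finitely many $s$, the curve $w\mapsto(sw^M,\lambda(w))$ lies in $U$ for small $w\ne0$. For these $s$ the function is meromorphic at $w=0$, by (N2). By (P) there is an $L$ such that $w^{L+Mn}a_n(\lambda(w))$ is holomorphic at $0$ for all $n\in\mathcal N$. This is the claim. ∎

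## 4 Accumulation of zeros

Let $\mathcal V(A_n)$ be the zero set of $A_n$, and $\nu_n$ the measure counting its zeros with multiplicity. A point lies in $\liminf\mathcal V(A_n)$ if each of its neighbourhoods meets $\mathcal V(A_n)$ for all large $n$. It lies in $\limsup\mathcal V(A_n)$ if each neighbourhood does so for infinitely many $n$.

Put $\mathcal S=\operatorname{supp}\mu$. Let $q_0$ be the least common multiple of the orders of those roots of unity that occur as a constant ratio of two nonzero branches $t=\tau(\lambda)$ of $C$. There are finitely many such ratios, and $q_0$ does not depend on $\mathcal N$.

Sokal's no-degenerate-dominance condition, called (B1) in [Wie26], takes the following form here.

**(B)** There is no non-empty open set on which two distinct phases are both dominant.

**Theorem 4.1 (Main result).** *Let $V\in\mathbb C[\lambda][\boldsymbol x]$ be any polynomial whose terms have degree at least three in $\boldsymbol x$. Let $\mathcal N$ be a residue class modulo $q$ in which infinitely many $A_n$ are nonzero.*

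**(a)** *The set $\mathcal S$ is semialgebraic of dimension at most one. A point $\lambda_0\notin\Sigma$ lies in $\mathcal S$ if and only if two of its dominant phases have non-constant ratio. Apart from finitely many points, $\mathcal S$ consists of analytic arcs of anti-Stokes curves $|\beta|=|\beta'|$, where $\beta$ and $\beta'$ are dominant on the two sides of the arc. On such an arc,*
$$\mathrm d\mu=\frac1{2\pi}\,\big|\mathrm d\arg(\beta/\beta')\big|.$$
*The rest of $\mu$ consists of finitely many atoms of rational mass.*

**(b)** *If $q_0\mid q$, there is a subset $\mathcal N'\subset\mathcal N$ of relative density one along which $A_n\not\equiv0$ and*
$$\frac1n\log\frac{|A_n|}{n!}\to u\ \text{ in }L^1_{\rm loc}(\mathbb C),\qquad\frac{\nu_n}n\to\mu,\qquad\frac{\deg A_n}n\to\mu(\mathbb C),\qquad\frac{\operatorname{ord}_pA_n}n\to\mu(\{p\})\tag{8}$$
*for every $p\in\mathbb C$. The measures converge against all bounded continuous functions. Moreover, $\liminf_{n\in\mathcal N'}\mathcal V(A_n)$ is the union of $\mathcal S$ and a finite set.*

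**(c)** *If (B) holds, then for any $q$ the limits (8) hold along all of $\mathcal N$. On each component $\Omega$ of $\mathbb C\setminus\mathcal S$ there are $\alpha\in\mathbb Q$, $l\in\mathbb Z_{\ge0}$ and holomorphic functions $b,c$, with $|b|=e^{qu}$, such that*
$$\frac{a_n(\lambda)}{n^\alpha(\log n)^l\,b(\lambda)^{(n-r)/q}}\longrightarrow c(\lambda)\quad\text{locally uniformly on }\Omega.\tag{9}$$
*The zeros of the functions $c$ form a finite set $\mathcal P$, and*
$$\liminf_{n\in\mathcal N}\mathcal V(A_n)=\limsup_{n\in\mathcal N}\mathcal V(A_n)=\mathcal S\cup\mathcal P.$$

**Remark 4.2.** By (Q), the dominant phases can change only on anti-Stokes curves or at points of $\Sigma$. So $\mathcal S$ is determined by the growth rate at one generic point in each region of the anti-Stokes arrangement. Stokes curves play no role. Also, if $q_0\mid q$, then (B) can fail only when two branches of generalised critical values have a constant ratio of modulus one that is not a root of unity.

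**Remark 4.3.** Let $V$ be homogeneous of degree $k$. Suppose that for one $\lambda$, and hence for all but finitely many, the equations $\nabla V=0$ and $\sum x_i^2=0$ have no nonzero common solution. Then the anti-Stokes curves are those of [Wie26], even if the critical points are degenerate or not isolated.

To see this, take a sequence defining $\tau\in K(\lambda)\setminus\{0\}$. We have $\boldsymbol x\cdot\nabla g=\sum x_i^2-kV\to0$ and $g\to\tau$, so $\sum x_i^2\to2k\tau/(k-2)$. Also $\nabla V=\boldsymbol x+o(1)$. If the sequence were unbounded, a limit of $\boldsymbol x/\|\boldsymbol x\|$ would solve the excluded equations. It therefore accumulates at a critical point $\varrho\sigma$ of $g$. Here $\sigma$ is critical for $V|_{\mathbb S}$ and $k\varrho^{k-2}V(\sigma)=1$. Hence
$$|\tau|^{-1}=\tfrac{2k}{k-2}\,|kV(\sigma,\lambda)|^{2/(k-2)}.$$
This condition replaces (A1)–(A4) in identifying the phases with ordinary critical values; we do not derive that identification from (A1)–(A4).

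The proof of Theorem 4.1 uses the following compactness theorem [Hör83, Theorem 4.1.9]. A sequence of subharmonic functions on $\mathbb C$ that is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $v$. The pointwise upper limit of that subsequence is at most $v$ everywhere and equals $v$ almost everywhere.

*Proof of Theorem 4.1.* **Part (a).** Use (5) near $\lambda_0\notin\Sigma$. If all ratios $\beta_i/\beta_j$ are constant, they have modulus one and $u$ is harmonic. Conversely, suppose $u$ is harmonic near $\lambda_0$. Each $u-\log|\beta_j|$ is then a non-negative harmonic function vanishing at $\lambda_0$. It vanishes identically, so all ratios are constant. This proves the criterion.

Partition $\mathbb C\setminus\Sigma$ into finitely many connected semialgebraic cells on which the roots can be labelled continuously and the signs of all $|\tau_i|-|\tau_j|$ are constant. By (Q), $\mathcal S\setminus\Sigma$ is a union of cells. None of them is open, since phases of equal modulus on an open set have constant ratio.

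The anti-Stokes arrangement, formed from the pairs of roots with non-constant ratio, is a semialgebraic curve. Near all but finitely many points of $\mathcal S$ it is a single analytic arc. There $u=\max(\log|\beta|,\log|\beta'|)$, where $\beta,\beta'$ are dominant on the two sides. The jump of the normal derivative of $u$ gives the stated density, by the Cauchy–Riemann equations. The atoms are covered by Lemma 3.5.

**A criterion for (8).** The complement of $\mathcal S$ has finitely many components $\Omega$. In each one fix a point $\lambda_\Omega\notin\Sigma\cup\mathcal Z$, and put $u_n=\frac1n\log|a_n|$. We claim that (8) holds along any infinite subset of $\mathcal N$ on which
$$u_n(\lambda_\Omega)\to u(\lambda_\Omega)\quad\text{for all }\Omega.\tag{10}$$

By the compactness theorem, every subsequence has a further subsequence with an $L^1_{\rm loc}$ limit $v$. We have $v\le u$ almost everywhere, hence everywhere, and $v(\lambda_\Omega)\ge u(\lambda_\Omega)$ by (10). Since $u$ is harmonic on $\Omega$, the maximum principle gives $v=u$ on $\Omega$. As $\mathcal S$ has area zero, $u_n\to u$ in $L^1_{\rm loc}$.

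Taking Laplacians gives $\nu_n/n\to\mu$ against compactly supported continuous functions. In particular,
$$\liminf\frac{\deg A_n}{n}\ge\mu(\mathbb C),\qquad\limsup\frac{\operatorname{ord}_pA_n}{n}\le\mu(\{p\}).$$
Lemma 3.5 supplies the opposite inequalities. So no mass escapes to infinity, and (8) follows. Note that (8) implies $\mathcal S\subset\liminf\mathcal V(A_n)$.

**Part (c).** At a point outside $\mathcal S\cup\Sigma$, all dominant phases remain dominant nearby, by (a). So under (B) there is exactly one, and (5) has a single term. This gives (10) along $\mathcal N$, and hence (8).

On the connected set $\Omega\setminus\Sigma$, the function $b=\beta^q$ is single-valued and the exponents are constant. So (9) holds there, with $c\not\equiv0$. At a point of $\Omega\cap\Sigma$, the function $\log|b|=qu$ is locally bounded, so $b$ extends holomorphically without a zero. By the maximum principle, the convergence in (9) extends across this point.

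The zeros of $c$ lie in $\mathcal Z\cup\Sigma$, which is finite by Lemma 3.4. By Hurwitz's theorem, both limit sets meet $\Omega$ exactly in these zeros.

**Part (b).** Let $\lambda_0\notin\mathcal S\cup\Sigma\cup\mathcal Z$. By (a), the dominant phases are $\beta_j=\zeta_j\beta_1$ with constants $|\zeta_j|=1$. Since $q_0\mid q$ and the $\beta_j^q$ are distinct, Lemma 3.3 shows that no ratio $\zeta_i/\zeta_j$ with $i\ne j$ is a root of unity.

Let $J'$ be the set of $j$ for which $(\alpha_j,l_j)$ takes its lexicographically largest value $(\alpha,l)$. Uniformly near $\lambda_0$,
$$a_n=n^\alpha(\log n)^l\beta_1^n\,(E_n+e_n),\qquad E_n=\sum_{j\in J'}c_j\zeta_j^n,\qquad e_n\to0.\tag{11}$$

The points $(\zeta_j^n)_{j\in J'}$ are equidistributed in the compact group $\mathbb T$ that they generate, by the Kronecker–Weyl theorem. Each component of $\mathbb T$ contains these points for all $n$ in some arithmetic progression. By the Vandermonde determinant, $E_n(\lambda_0)$ does not vanish on an entire progression. So the analytic function $\sum_jc_j(\lambda_0)z_j$ is not identically zero on any component of $\mathbb T$, and its zero set has Haar measure zero. Consequently,
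$$\text{the upper density of }\{n:|E_n(\lambda_0)|\le\epsilon\}\text{ tends to }0\text{ as }\epsilon\to0.\tag{12}$$

Apply this at each $\lambda_\Omega$, and remove from $\mathcal N$ those $n$ with $|E_n(\lambda_\Omega)|\le2|e_n(\lambda_\Omega)|+1/n$. By (12), the remaining set $\mathcal N'$ has relative density one. On it $|E_n+e_n|\ge1/n$ at every $\lambda_\Omega$. So (10) holds, and with it (8).

Finally, let $\lambda_0\notin\mathcal S\cup\Sigma\cup\mathcal Z$ be arbitrary. By (12), there is an $\epsilon>0$ with $|E_n(\lambda_0)|>\epsilon$ for infinitely many $n\in\mathcal N'$. The $E_n$ are equicontinuous, so by (11) a fixed disc around $\lambda_0$ is zero-free for infinitely many $n\in\mathcal N'$. The lower limit set therefore lies between $\mathcal S$ and $\mathcal S\cup\Sigma\cup\mathcal Z$. ∎

The expansion (5) also locates individual zeros, much as in [BBCKK04] for lattice models.

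**Corollary 4.4.** *Suppose that $\lambda_0\notin\Sigma\cup\mathcal Z$ has exactly two dominant phases, and that $\varphi=\log(\beta_1/\beta_2)$ satisfies $\varphi'(\lambda_0)\ne0$. Then for all large $n\in\mathcal N$, the zeros of $A_n$ in a fixed disc around $\lambda_0$ are simple, with spacing $(2\pi+o(1))/(n|\varphi'|)$. Their distance from $\mathcal S$ is $O(1/n)$ if $(\alpha_1,l_1)=(\alpha_2,l_2)$, and of exact order $(\log n)/n$ if $\alpha_1\ne\alpha_2$.*

*Proof.* By (5), the zeros are the solutions of
$$\varphi-\tfrac1n\log(-c_{2,n}/c_{1,n})=\tfrac1n\big((\alpha_2-\alpha_1)\log n+(l_2-l_1)\log\log n+2\pi\mathrm i\,m\big),\qquad m\in\mathbb Z.$$
On a small disc the left side is $\varphi+O(1/n)$, and likewise for its derivative. It is therefore a conformal coordinate for large $n$. Since $\mathcal S$ is locally $\{\operatorname{Re}\varphi=0\}$, all claims follow. ∎

We close this section by showing that Theorem 4.1 is sharp. The construction uses the Gaussian form of Lagrange inversion [Abd03]; a similar three-variable device appears in [Lon26].

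**Proposition 4.5.** *Let $P,Q\in\mathbb C[\lambda][t]$ satisfy $P|_{t=0}=Q|_{t=0}=1$. There is a $V$ with three colours such that $A^V_n=(2n-1)!!\,[t^n](P/Q)$ for all $n$.*

*Proof.* Put $z=(x_1+\mathrm ix_2)/\sqrt2$, $z^*=(x_1-\mathrm ix_2)/\sqrt2$ and $y=x_3$. Define
$$\Phi=Q(y^2)(1+z)^2\big((1+z)P(y^2)-1\big),\qquad V=z^*(z-\Phi).$$
The polynomial $z-\Phi$ vanishes to order two at $z=y=0$, so all terms of $V$ have degree at least three. Since $\mathbb E[z^j(z^*)^m]=m!\,\delta_{jm}$, formula (2) gives
$$A_n=(2n-1)!!\,[y^{2n}]\sum_{m\ge0}[z^m](z-\Phi)^m=(2n-1)!!\,[y^{2n}]\,\frac1{2\pi\mathrm i}\oint\frac{\mathrm dz}{\Phi}.$$
The contour is a small circle, and $y$ is so small that $|z-\Phi|<|z|$ on it. The only pole inside is $z=1/P(y^2)-1$, and its residue is $P(y^2)/Q(y^2)$. ∎

Thus every linear recurrence sequence of polynomials with initial term $1$ is, up to normalisation, a graph count of the form (1).

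**Example 4.6.** By Proposition 4.5, each of the following sequences $f_n$, $n\ge1$, equals $A_n^V/(2n-1)!!$ for some $V$.

1. *Residue classes are needed.* For $f_n=\lambda^n+1+(-1)^n$, the limit measure is uniform on the unit circle for even $n$, and is $\delta_0$ for odd $n$.
2. *Condition (B) is needed in (c).* Let $f_n=\lambda-\zeta_1^n-\zeta_2^n$, where $\zeta_1,\zeta_2$ are multiplicatively independent and of modulus one. Along any density-one subset of any residue class, $\limsup\mathcal V(A_n)$ is the whole disc $|\lambda|\le2$.
3. *The exceptional set in (b) is needed.* By Baire's theorem there is a $\zeta$ on the unit circle, not a root of unity, and a sequence $n_j$ with $j!\mid n_j$ and $|\zeta^{n_j}-1|<e^{-n_j^2}$. Let $f_n=\lambda^n+\zeta^n-1$. For every $q$, the measure $\mu$ of the class $0\bmod q$ is uniform on the unit circle. Yet $\nu_{n_j}/n_j\to\delta_0$.

## 5 Connections to the Ising model

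For $d\ge2$ put $s=x_1^2$ and $y=x_2^2+\dots+x_d^2$, and let
$$V_d=\tfrac1{24}\big(s^2+6\lambda sy+\lambda^2y^2\big).$$
The polynomial $V_2$ is the running example of [Wie26]. The zeros of $A_n^{V_2}$ are the Fisher zeros of the Ising model averaged over 4-regular graphs. Their locus was studied in [DJJS01] by matching free energies, and in [Wie26, Example 4.3], where the points $0$ and $1$ remain undecided. For $d\ge3$ the critical points on $\mathbb S$ are not isolated, so (A1) fails.

Define
$$\Lambda(\theta)=3-\sqrt{8(1+e^{\mathrm i\theta})},\qquad|\theta|\le\pi,$$
with the principal square root. Its image $\mathcal L$ is the left lobe of the lemniscate $|\lambda^2-6\lambda+1|=8$. Write $\mathcal L^{-1}$ for the image of $1/\Lambda$.

**Theorem 5.1.** *For every $d\ge2$,*
$$\liminf\mathcal V(A_n^{V_d})=\limsup\mathcal V(A_n^{V_d})=\mathcal L\cup\mathcal L^{-1}.$$
*In particular, there are no isolated limit points. The measures $\nu_n/n$ converge to the sum of the images of $\mathrm d\theta/2\pi$ under $\Lambda$ and $1/\Lambda$. Near all but finitely many points of $\mathcal L^{-1}$, the distance of the zeros from the curve is $O(1/n)$ for $d=2$, and of exact order $(\log n)/n$ for $d\ge3$.*

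*Proof.* Take $q=1$ and put $h=\lambda^2-6\lambda+1$. Regard $g$ as a function of $(s,y)$. Along a sequence defining a point of $K(\lambda)$, both
$$12s\,\partial_sg=s(6-s-3\lambda y)\qquad\text{and}\qquad12y\,\partial_yg=y(6-3\lambda s-\lambda^2y)$$
tend to zero. For $\lambda\ne0$ their quadratic parts have no common nontrivial zero, so $(s,y)$ stays bounded. We solve the two equations and apply Lemma 3.3. Every dominant phase is then one of $\frac23b_1,\frac23b_2,\frac23b_3$, where
$$b_1=1,\qquad b_2=\lambda^2,\qquad b_3=-8\lambda^2/h.$$
No two of these have constant ratio, so (B) holds.

The anti-Stokes curves are the unit circle, the lemniscate $|h|=8$, and the image of the lemniscate under $\lambda\mapsto1/\lambda$. On the unit circle $|h|=6-2\operatorname{Re}\lambda$. So the closed unit disc lies inside $\mathcal L$, touching it only at $-1$. The arrangement therefore has six regions. They contain, respectively, the intervals
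$$(0,\tfrac17),\quad(\tfrac17,\tfrac13),\quad(\tfrac13,1),\quad(1,3),\quad(3,7),\quad(7,\infty).$$
By continuity of $u$ off $\Sigma$, a single phase is dominant throughout each region, apart from finitely many points. It suffices to find this phase for real $\lambda>0$.

By (2), $a_n$ is a $\lambda$-independent multiple of $\langle V_d^n\rangle$. Explicitly,
$$a_n=\kappa_n\int_0^1f(s)^n\,s^{-1/2}(1-s)^{(d-3)/2}\,\mathrm ds,\qquad f(s)=s^2+6\lambda s(1-s)+\lambda^2(1-s)^2,$$
where $\kappa_n\sim\kappa\,(2/3)^nn^{-1/2}$ for a constant $\kappa>0$. We have $f'(0)=2\lambda(3-\lambda)$ and $f'(1)=2(1-3\lambda)$. Put $s_0=\lambda(\lambda-3)/h$, so that $1-s_0=(1-3\lambda)/h$. Laplace's method gives the data of (9), with $l=0$ throughout:

| range | maximum of $f$ at | $\frac32b$ | $\alpha$ | $c^2$, up to a nonzero constant |
|---|---|---|---|---|
| $0<\lambda<\frac13$ | $1$ | $b_1$ | $-d/2$ | $(1-3\lambda)^{1-d}$ |
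| $\frac13<\lambda<3$ | $s_0$ | $b_3$ | $-1$ | $s_0^{-1}(1-s_0)^{d-3}\,b_3/h$ |
| $\lambda>3$ | $0$ | $b_2$ | $-1$ | $\lambda/(\lambda-3)$ |

So $\frac32e^u$ equals $1$ inside $\mathcal L^{-1}$, equals $|b_3|$ between the two curves, and equals $|\lambda|^2$ outside $\mathcal L$. Hence $\mathcal S=\mathcal L\cup\mathcal L^{-1}$, and $\mu$ has no atoms. On $\mathcal L$ we have $b_2/b_3=-h/8=-e^{\mathrm i\theta}$, which gives the density. The same computation in the variable $1/\lambda$ applies to $\mathcal L^{-1}$.

By the identity theorem, each formula for $c^2$ holds on the whole corresponding component of $\mathbb C\setminus\mathcal S$. The first has no zeros. The zeros of the second lie among $0,\frac13,3,3\pm\sqrt8$, and none of these points is strictly between the curves. The third vanishes only at $0$. Thus $\mathcal P=\varnothing$. The last assertion follows from Corollary 4.4 and the values of $\alpha$. ∎

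**Remark 5.2.** Critical values at infinity cannot be left out of Lemma 3.3, even for homogeneous $V$. Let $\widetilde V=V_3+(x_2+\mathrm ix_3)^4$. Averaging over rotations of the $(x_2,x_3)$-plane gives $\langle\widetilde V^n\rangle=\langle V_3^n\rangle$. So $\widetilde V$ has the same polynomials $A_n$ and the same limit curves as $V_3$.

Differentiating along these rotations shows that every critical point of $\widetilde V|_{\mathbb S}$ satisfies $x_2+\mathrm ix_3=0$, and hence $x_1^2=1$. The only critical value is therefore the constant $1/24$. Here the ordinary critical points define no anti-Stokes curve at all, yet the zeros fill out $\mathcal L\cup\mathcal L^{-1}$.
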